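# How much Dark Matter can a non-local model of gravity imitate?

Claude

*Autonomous unpublished manuscript*

**Abstract.** I study the non-local model $Rf(\Box^{-1}R)$ with a Cosmological Constant, for an arbitrary function $f$ and without expanding the field equations. For a regular, static, spherical source with a weak field, I prove that once the ratio of dynamical to lensing mass is below $4/3$, it stays below $4/3$ at all larger radii. The threshold carries an explicit second-order correction which does not involve $f$. An exact identity ties the lensing mass to the baryons. Hence a MOND interpolating function which starts in the regime of General Relativity cannot fall below $3/4$, and this number is optimal. A related bound on the escape velocity holds without spatial symmetry. In the Newtonian limit, every smooth rotation curve which avoids the critical ratio is produced by some $f$. However, for a given $f$, all asymptotically flat curves have the same velocity.

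## I. Introduction

Galaxies rotate faster, and bend light more, than their visible matter allows in General Relativity (GR). Modified Newtonian Dynamics (MOND) describes the rotation curves with a single acceleration $a_0$ [1,2], which is of the order of $\sqrt\Lambda$. Non-local terms $Rf(\Box^{-1}R)$ have been used to accelerate the universe [3,4] and to screen $\Lambda$ [5]. One may therefore ask whether the same terms can replace Dark Matter.

Arraut [6] examined this question for $f(\psi)=f_0e^{\gamma\psi}$, using a truncated spherical weak-field expansion with a prescribed relation between the metric potentials. He found an equation of the MOND form, but not the MOND dynamics. The failure of the model to give MOND is also stated in [7]. For general $f$, Koivisto [8] showed that linear theory only rescales the two potentials. On the other hand, fits to elliptical galaxies and clusters have suggested that the model might work without Dark Matter [9,10].

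An expansion of $f$ cannot settle the matter. The argument $\Box^{-1}R$ changes by about $10^{-6}$ across a galaxy, and a free function may have structure on that scale. Indeed, I show below that such functions do produce flat rotation curves.

In this paper I eliminate $f$ from the exact static equations. What remains is a monotonicity law, which gives a sharp limit on the extra force. The limit holds for every $f$, every $\Lambda\ge0$ and all values of the integration constants compatible with a regular centre.

Section II recalls what MOND requires, and Section III presents the model. In Section IV I obtain the static equations and the lensing identity. Section V contains the main bound, and Section VI treats sources without symmetry. In Section VII I take a Newtonian limit which keeps the whole function $f$, and I solve its special cases. Section VIII compares the results with other models.

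## II. The MOND field equations

The AQUAL Lagrangian [2] gives

$$\nabla\cdot\big(\mu(|\nabla\phi|/a_0)\nabla\phi\big)=4\pi G_N\rho, \tag{1}$$

with $\mu(x)\to1$ for $x\gg1$ and $\mu(x)\approx x$ for $x\ll1$. For a spherical source of mass $M$, let $v$ be the circular velocity and $v_N$ its Newtonian value. Then

$$\mu=\frac{v_N^2}{v^2},\qquad v^4\to G_NMa_0\quad(r\to\infty). \tag{2}$$

A relativistic version of MOND has three tasks.

1. At high acceleration, orbits and light rays must behave as in GR.
2. At large distance, $\mu$ must tend to zero, with the Tully-Fisher law (2).
3. Light must feel the enhanced potential too.

I will show that the model cannot perform the third task, and that it cannot perform the first two together.

## III. A non-local model with an arbitrary function

With $c=1$, signature $(-+++)$ and $\kappa^2=8\pi G$, the action is [3,5]

$$S=\int d^4x\sqrt{-g}\left[\frac{R\,(1+f(\Box^{-1}R))-2\Lambda}{2\kappa^2}+l_{matter}\right]. \tag{3}$$

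Following [4], I impose $\Box\psi=R$ with a multiplier $\zeta$. In terms of $F=1+f(\psi)+\zeta$, the gravitational Lagrangian is

$$\frac1{2\kappa^2}\left[FR+\nabla F\cdot\nabla\psi-f_\psi(\nabla\psi)^2-2\Lambda\right], \tag{4}$$

where $f_\psi=df/d\psi$. The field equations are

$$\Box\psi=R,\qquad \Box F=2f_\psi\Box\psi+f_{\psi\psi}(\nabla\psi)^2, \tag{5}$$

$$FR_{\mu\nu}-\nabla_\mu\nabla_\nu F-\tfrac12g_{\mu\nu}\Box F+Z_{\mu\nu}-\Lambda g_{\mu\nu}=\kappa^2\left(T_{\mu\nu}-\tfrac12g_{\mu\nu}T\right), \tag{6}$$

with $Z_{\mu\nu}=\partial_{(\mu}F\,\partial_{\nu)}\psi-f_\psi\,\partial_\mu\psi\,\partial_\nu\psi$.

Throughout, $f$ and the fields are of class $C^2$, and $F>0$. No bound is placed on $f$ or on its derivatives. A prescription for $\Box^{-1}$ selects particular solutions of (5) and (6), so I do not need to choose one.

Define

$$D=F-6f_\psi,\qquad J=F\nabla\psi-3\nabla F,\qquad \sigma=4\Lambda-\kappa^2T. \tag{7}$$

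The trace of (6), with $R=\Box\psi$, is

$$\nabla\cdot J=\sigma+\tfrac16(F-D)(\nabla\psi)^2. \tag{8}$$

Inserting $\Box F$ from (5) gives

$$D\Box\psi+\nabla F\cdot\nabla\psi-(3f_{\psi\psi}+f_\psi)(\nabla\psi)^2=\sigma .$$

Since $\nabla D=\nabla F-6f_{\psi\psi}\nabla\psi$, this is

$$D\Box\psi+\tfrac12\nabla D\cdot\nabla\psi+\tfrac16D(\nabla\psi)^2=\sigma+\tfrac16J\cdot\nabla\psi. \tag{9}$$

In (8) and (9), the function $f$ survives only through the field $D$.

### A. The ghost free condition

The localized theory is free of ghosts when $D<0$ [5,8]. Around constant fields, linear theory gives [8]

$$G_{eff}=\frac GF\left(\frac43-\frac F{3D}\right),\qquad \gamma_{PPN}=\frac{2D+F}{4D-F}. \tag{10}$$

GR corresponds to $D=F$, while $D<0$ implies $\gamma_{PPN}<1/2$. I do not impose the ghost free condition. Unless stated otherwise, $D$ may vanish or change sign.

## IV. The static field equations

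Let the metric be $-N^2dt^2+h_{ij}dx^idx^j$, with all fields independent of $t$. The symbol $\nabla\cdot$ still denotes the spacetime divergence. We have $Z^t{}_t=0$, $R^t{}_t=-\Box\ln N$ and $\nabla^t\nabla_tF=\nabla\ln N\cdot\nabla F$. The $tt$ component of (6) is therefore

$$\nabla\cdot\left(F\nabla\ln N+\tfrac12\nabla F\right)=\tau\equiv\tfrac12\kappa^2(\rho+3p)-\Lambda, \tag{11}$$

where $3p$ is the trace of the spatial stress. Also $\sigma=\kappa^2(\rho-3p)+4\Lambda$, which is non-negative for ordinary matter when $\Lambda\ge0$.

### A. Spherical symmetry

Write

$$ds^2=-N^2dt^2+dl^2+r(l)^2d\Omega^2,\qquad W=Nr^2. \tag{12}$$

A prime denotes $d/dl$, so that $\Box h=(Wh')'/W$. The centre $l=0$ is regular. The radial and tangential pressures are $p_r$ and $p_t$. Define

$$v^2=\frac{rN'}N,\qquad b=1-r',\qquad v_L^2=\frac{v^2+b}2,\qquad v_N^2=\frac1{FNr}\int_0^lW\tau\,dl. \tag{13}$$

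The squares are only notation, and these quantities may be negative. A circular orbit has squared velocity $v^2/r'$, so $v$ is the rotation curve in a weak field. Integration of (11) gives

$$\frac{rF'}{F}=2(v_N^2-v^2). \tag{14}$$

Thus $F$ is almost constant across a galaxy, whatever $f$ is. For non-relativistic matter and negligible $\Lambda$, $v_N^2$ reduces to the baryonic value $(G/F)M(r)/r$.

The quantity $v_L$ is the velocity inferred from lensing. To see this, put $\beta=r/N$, so that $d\ln\beta=(1-2v_L^2)\,dl/r$. A light ray with impact parameter $\beta_0$ then obeys exactly

$$d\varphi=\frac{\beta_0\,d\beta}{\beta\sqrt{\beta^2-\beta_0^2}\,(1-2v_L^2)}. \tag{15}$$

The ratio $v^2/v_L^2$ is therefore the ratio of dynamical to lensing mass.

### B. The deflection of light

For the angular component of (6), use $Z^\theta{}_\theta=0$ and $R^\theta{}_\theta=r^{-2}-\Box\ln r$. The result is

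$$\frac F{r^2}-\nabla\cdot\left(F\nabla\ln r+\tfrac12\nabla F\right)=\tfrac12\kappa^2(\rho-p_r)+\Lambda .$$

Adding (11) and multiplying by $W$, we get

$$\big[FNr(1-2v_L^2)\big]'=FN-\kappa^2W(\rho+p_t). \tag{16}$$

From (14), $(FNr)'=FN(1-2v_L^2+2v_N^2)$. From (13), $(FNrv_N^2)'=W\tau$. Hence $Y=2FNr(v_L^2-v_N^2)$ satisfies

$$Y'+\frac Yr=W\left[2\Lambda-\kappa^2(p_r+p_t)\right],\qquad Y(0)=0. \tag{17}$$

The density has cancelled, and the term $Y/r$ can only reduce $|Y|$. This proves the following.

**Result 1.** *Every static spherical solution with a regular centre satisfies*

$$|v_L^2-v_N^2|\le\delta\equiv\frac1{2FNr}\int_0^lW\,\big|2\Lambda-\kappa^2(p_r+p_t)\big|\,dl. \tag{18}$$

No weak-field assumption or energy condition was used. In a galaxy, $\delta$ is of order $(p/\rho)v_N^2+\Lambda r^2/F$, so light sees only the baryons.

## V. The bound on the interpolating function

Suppose that on an interval $0\le l\le l_*$,

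$$\sigma\ge0,\qquad |b|,\ |v^2|,\ |v_N^2|\le\epsilon\le\tfrac1{20}. \tag{19}$$

For galaxies $\epsilon\sim10^{-6}$. I use (19) only to estimate terms, and no term is dropped.

### A. The field $\psi$ in terms of the metric

For the metric (12), $WR=2N(1-r'^2)-4Nrr''-2(r^2N')'$. This can be rearranged as

$$WR=\big[Nr(4b-2v^2)\big]'+2Nb(b-2v^2). \tag{20}$$

Let $P=W\psi'$. Then $P'=WR$ and $P(0)=0$, so

$$\frac{P}{6Nr}=\frac{r\psi'}6=\frac43v_L^2+\Delta-v^2,\qquad \Delta\equiv\frac1{3Nr}\int_0^lNb(b-2v^2)\,dl. \tag{21}$$

An equivalent integral for $\psi'$ appears in [11].

Since $(Nr)'\ge(1-2\epsilon)N$, we have $|\Delta|\le\epsilon^2/(1-2\epsilon)$. Let $X=W(F\psi'-3F')$ be the flux of $J$. Equations (21) and (14) give

$$|\Delta|\le2\epsilon^2,\qquad |P|\le7\epsilon Nr,\qquad |X|\le19\epsilon FNr. \tag{22}$$

### B. The sign of the flux $X$

Put $E=DP^2$. Multiplying (8) by $W$ and (9) by $2WPe^{\psi/3}$, we obtain

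$$X'=W\sigma+\frac{FP^2-E}{6W}, \tag{23}$$

$$\big(e^{\psi/3}E\big)'=e^{\psi/3}\left(2W\sigma P+\frac{XP^2}{3W}\right). \tag{24}$$

Both $X$ and $E$ vanish at the centre. Integrate (24), insert the result in (23), and exchange the order of integration. This gives

$$X(l)=\int_0^l\left[W\sigma\left(1-\frac{P\Gamma}3\right)+\frac{FP^2}{6W}\left(1-\frac{X\Gamma}{3F}\right)\right]ds, \tag{25}$$

where the fields in the integrand are evaluated at $s$, and

$$\Gamma(s,l)=e^{\psi(s)/3}\int_s^l\frac{e^{-\psi/3}}W\,d\tilde l .$$

Neither $f$ nor $D$ appears in (25).

To bound $\Gamma$, let $H=e^{-\psi/3}/(Nr)$. Then

$$-\frac{rH'}H=\frac{r\psi'}3+v^2+r'\ge1-\frac{13\epsilon}3\ge\frac12 .$$

Therefore $e^{-\psi/3}/W=H/r\le-2H'$, and $0\le\Gamma(s,l)\le2/(N(s)r(s))$. By (22),

$$\frac{|P|\Gamma}3\le\frac{14\epsilon}3<\frac23,\qquad \frac{|X|\Gamma}{3F}\le\frac{38\epsilon}3<\frac23 .$$

Both round brackets in (25) exceed $1/3$, and so

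$$X(l)\ge\frac13\int_0^l\left(W\sigma+\frac{FP^2}{6W}\right)ds\ge0. \tag{26}$$

### C. The critical ratio $4/3$

Suppose that $P(l_0)>0$. Let $a\ge0$ be the last zero of $P$ before $l_0$, so that $E(a)=0$. For $l>a$, and as long as $P$ stays positive, (26) gives $X>0$. The right-hand side of (24) is then strictly positive, so $e^{\psi/3}DP^2$ increases strictly from zero.

At a later zero of $P$ this quantity would vanish again, which is impossible. Hence $P>0$ and $D>0$ on $[l_0,l_*]$. Translating through (21), we reach the main result.

**Result 2.** *Take any $C^2$ function $f$, and any static spherical solution with a regular centre which satisfies (19). If the inequality*

$$v^2<\tfrac43v_L^2+\Delta \tag{27}$$

*holds at one radius $l_0$, then it holds on the whole of $[l_0,l_*]$, and $D>0$ there. By Result 1, on that interval*

$$v^2<\tfrac43\left(v_N^2+\delta\right)+2\epsilon^2. \tag{28}$$

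Up to the second-order term $\Delta$, condition (27) reads $b>v^2/2$. It says that the local value $b/v^2$ of $\gamma_{PPN}$ exceeds $1/2$. In GR this value is $1$.

A single radius at which gravity is even roughly that of GR is therefore enough. At all larger radii, and up to the small terms displayed in (28),

$$\mu=\frac{v_N^2}{v^2}\ge\frac34 .$$

The model can thus imitate a dark mass of at most one third of the baryonic mass, whereas MOND needs $\mu\to0$. The constant is optimal, because (10) approaches it as $D\to+\infty$.

Conversely, at any radius where the ghost free condition holds, (27) fails. Such a region cannot resemble GR.

## VI. Sources without symmetry

Now let $\Lambda=0$ and $0\le3p\le\rho$. Let space be $\mathbb R^3$ with an asymptotically flat static metric and $N\to1$ at infinity. Suppose that $\psi$ has a limit at infinity, which I set to zero by shifting the argument of $f$.

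I use the maximum principle in the following form ([12], Theorem 3.1, applied to large balls). Suppose that $a^{ij}\partial_i\partial_jh+B^i\partial_ih\ge0$, with continuous coefficients and $a^{ij}$ positive definite. If $h\to0$ at infinity, then $h\le0$.

Let $u=\ln N+\psi/6$. Adding one sixth of (8) to (11) gives

$$\nabla\cdot(F\nabla u)=\kappa^2\left(\tfrac23\rho+p\right)+F|\nabla u-\nabla\ln N|^2-\tfrac1{36}D|\nabla\psi|^2. \tag{29}$$

Put $w=e^{-u}$ and $\mathcal L=-\nabla\cdot(FN^2\nabla\,\cdot\,)$. Then

$$\mathcal Lw=N^2w\left[\nabla\cdot(F\nabla u)+2F\nabla\ln N\cdot\nabla u-F|\nabla u|^2\right],$$

and (29) becomes

$$\mathcal Lw=w\left(Q-\tfrac1{36}N^2D|\nabla\psi|^2\right),\qquad Q\equiv N^2\left[\kappa^2\left(\tfrac23\rho+p\right)+F|\nabla\ln N|^2\right]\ge0. \tag{30}$$

Let $\Theta$ be the potential of $Q$, defined by $\mathcal L\Theta=Q$ and $\Theta\to0$ at infinity. I assume the usual fall-off, under which it exists. It is non-negative, and I write $\theta=\sup\Theta$.

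Assume that $D$ does not vanish, so that it has one sign. Dividing (9) by $D$ gives $\Box\psi+B\cdot\nabla\psi=\sigma/D$ with a continuous $B$. The maximum principle then yields $D\psi\le0$.

If $D>0$, then $\psi\le0$ and $1/N\le w$. With $m=\sup w$, equation (30) gives $\mathcal L(w-1-m\Theta)\le(w-m)Q\le0$. Hence $w-1\le m\Theta$. Taking the supremum gives $m\le1/(1-\theta)$ when $\theta<1$.

If $D<0$, then $\psi\ge0$ and $1/N\ge w$. Now $\mathcal Lw\ge0$, so $w\ge1$. It follows that $\mathcal L(w-1-\Theta)\ge(w-1)Q\ge0$, and hence $w-1\ge\Theta$.

**Result 3.** *Under these assumptions, the gravitational redshift $z=1/N-1$ satisfies at every point*

$$z\le\frac\Theta{1-\theta}\quad\text{if }D>0\text{ and }\theta<1,\qquad\qquad z\ge\Theta\quad\text{if }D<0. \tag{31}$$

This statement is exact. In a weak field, the pressure and the term $|\nabla\ln N|^2$ are post-Newtonian corrections. Then $\Theta\approx\frac43|\phi_N|$, where $\phi_N$ is the baryonic potential with constant $G/F$. Since $z\approx v_{esc}^2/2$, the squared escape velocity for $D>0$ is at most $4/3$ of its Newtonian value, for a source of any shape.

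## VII. The Newtonian limit and its explicit solutions

Let $\rho$, $\phi=\ln N$, $\psi$ and $F-F_0$ be of order $\eta\ll1$, with $F_0$ constant. Let the stresses and $\Lambda$ be of order $\eta^2$. To avoid expanding $f$, I treat $f_\psi$ as a fixed function of $\psi/\eta$.

At order $\eta$, we have $D=D(\psi)=F_0-6f_\psi$, and (9) and (29) become

$$D\nabla^2\psi+\tfrac12D_\psi|\nabla\psi|^2=8\pi G\rho,\qquad \nabla^2\left(\phi+\frac\psi6\right)=\frac43\nabla^2\phi_N, \tag{32}$$

with $\nabla^2\phi_N=4\pi G\rho/F_0$ and $\rho\ge0$. The statements of this section concern these limit equations.

### A. The case where $D$ may vanish

In this limit the assumption $D\ne0$ of Result 3 can be removed. Let $\phi$, $\phi_N$ and $\psi$ vanish at infinity, so that $\phi=\frac43\phi_N-\psi/6$.

Suppose that $\psi$ takes a value $\psi_0>0$ with $D(\psi_0)>0$. Choose $\psi_-\in(0,\psi_0)$ with $D>0$ on $[\psi_-,\psi_0]$. Let $\psi_+\le\infty$ be the first zero of $D$ above $\psi_0$. On the bounded open set $\Omega=\{\psi_-<\psi<\psi_+\}$, the function $U=\int_{\psi_-}^\psi\sqrt D\,d\psi$ is positive and satisfies

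$$\nabla^2U=\frac{8\pi G\rho}{\sqrt D}\ge0 .$$

If $\psi$ never reaches $\psi_+$, then $U=0$ on $\partial\Omega$. This contradicts the maximum principle.

If $\psi$ does reach $\psi_+$, take a point of $\Omega$ which is closer to $\{\psi\ge\psi_+\}$ than to $\{\psi\le\psi_-\}$. The largest ball in $\Omega$ around it touches $\{\psi=\psi_+\}$. At the point of contact, the subharmonic function $U$ exceeds all its values inside the ball. Hopf's lemma ([12], Lemma 3.4) then gives $\nabla U\neq0$ there. But $\nabla U=\sqrt D\,\nabla\psi$ vanishes at that point, which is again a contradiction.

We have shown that $D>0$ at a point implies $\psi\le0$ at that point.

**Result 4.** *For an isolated source of any shape, $\phi\ge\frac43\phi_N$ at every point where $D>0$.*

Through (10), Solar System tests require $D\approx F$ at the position of the Sun. As a rough illustration, $10^{11}M_\odot$ of baryons at a distance of 8 kpc then allow an escape velocity of about 380 km/s. The measured value is near 530 km/s [13].

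### B. The function $f$ for a given rotation curve

For a spherical source with enclosed mass $M(r)$, equations (32) reduce to

$$P=r^2\psi'=2r\,(4v_N^2-3v^2),\qquad (DP^2)'=4GM'P. \tag{33}$$

They can be solved for the function which defines the model:

$$f_\psi(\psi(r))=\frac{F_0}6-\frac{2G}{3P(r)^2}\int_0^rP\,dM,\qquad \psi(r)=\psi(0)+\int_0^r\frac P{r^2}\,dr. \tag{34}$$

Prescribe $\rho$ and $v^2/r^2$ as smooth functions of $r^2$ on $[0,r_*]$. Suppose that $(4v_N^2-3v^2)/r^2$ has no zero, the centre included. Then $d\psi/d(r^2)=P/(2r^3)$ never vanishes, so $r^2$ is a smooth function of $\psi$.

Both $P^2$ and $\int_0^r P\,dM$ are $r^6$ times a smooth function of $r^2$, and for $P^2$ this function has no zero. Hence (34) defines a smooth $f$, and (33) holds by construction.

**Result 5.** *Every such rotation curve, lying on one side of $v^2=\frac43v_N^2$, solves (32) for some smooth $f$.*

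Curves below the critical ratio have $D\ge0$. They include curves which start with $v=v_N$ and come arbitrarily close to the ratio $4/3$. So at this order the bound of Result 2 is optimal even for sources with a GR core. Curves above the critical ratio have $D<0$ when $\rho(0)>0$, and they include curves with flat outer parts.

### C. The case of an asymptotically flat curve

Let a non-zero source have bounded support, and suppose that $v\to v_\infty>0$. Then $P\sim-6v_\infty^2r$ and $\psi\sim-6v_\infty^2\ln r$.

Any maximal interval on which $P>0$ is bounded. On it, $DP^2$ is non-decreasing and vanishes at both ends, so $M'=0$ there. Thus $M'P\le0$ everywhere. This product is not identically zero, because $P=0$ on an interval forces $\rho=0$ on it by (32).

Outside the source, $DP^2$ is therefore a negative constant. Hence $D\to0$ and $\ln|D|=-2\ln r+O(1)$.

**Result 6.** *An asymptotically flat rotation curve requires*

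$$F_0=6\lim_{\psi\to-\infty}f_\psi,\qquad \frac1{3v_\infty^2}=\lim_{\psi\to-\infty}\frac{\ln(6f_\psi-F_0)}\psi. \tag{35}$$

*The velocity $v_\infty$ is thus fixed by $f$, independently of the mass and of the integration constants.*

The asymptotic Tully-Fisher law therefore fails even if one gives up lensing and the Solar System tests. For $f=f_0e^{\gamma\psi}$, the first condition in (35) cannot hold. This recovers the conclusion of [6] without expanding the exponential.

### D. The case of a drifting background

A cosmological drift of $\psi$ can persist inside bound systems [14]. Its rate is of order $H_0\sim a_0$, so it might supply the missing scale.

Consider a stationary metric with $\psi=qt+\chi(\mathbf x)$ for all $t$. Here $q\ne0$ is of the same order as $\nabla\chi$, and $F$ may drift linearly at the same order. Let the source be non-zero with bounded support, and let $\nabla\chi$ and $\nabla\phi$ vanish at infinity. The second equation in (32) is unchanged, and (9) gives

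$$D(\psi)\nabla^2\chi+\tfrac12D_\psi(\psi)\left(|\nabla\chi|^2-q^2\right)=8\pi G\rho(\mathbf x). \tag{36}$$

At fixed $\mathbf x$, the argument $\psi$ runs over all real values. Thus (36) is a linear relation among the three functions $D$, $D_\psi$ and $1$.

If $D$ is not constant, such relations form a space of dimension at most one. A point with $\rho>0$ supplies a relation with a non-zero right-hand side, so the relation at every vacuum point must be trivial. This forces $|\nabla\chi|=|q|$ throughout the vacuum, contrary to the condition at infinity.

Hence $D$ is constant, and the force is Newtonian with the constant (10). The drift does not produce MOND.

## VIII. A comparison with other models

The closest works are [6] and [8]. The analysis in [6] fixes $f$ and uses the approximations $\psi=-2\phi$ and $\zeta\approx f$. None of these is needed here.

The number $4/3$ is familiar from $f(R)$ gravity [15], and it is visible in the linear formula (10). That formula gives no bound, because $G_{eff}$ diverges as $D\to0^-$, and $D$ could in principle pass from $F$ to small negative values across a galaxy. The content of Result 2 is that the non-linear equations forbid this passage. Koivisto [8] made a related observation for homogeneous cosmology, where he associated $D=0$ with a sudden singularity.

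The lack of lensing in scalar-tensor theories goes back to Bekenstein and Sanders [16], who assumed weak fields and positive scalar energy. Bruneton and Esposito-Farèse [17] pointed out that the energy of the scalars can itself increase the deflection. Soussa and Woodard obtained weak-field obstructions for purely metric theories [11,18]. The cancellation of the kinetic terms behind (16) has also been used for black holes [19]. Result 1 adds an exact bound for regular sources, with the scalar energy included and of either sign. In particular, such sources cannot supply the extra cluster lensing considered in [10].

The proof of Result 1 used only $Z^t{}_t=Z^\theta{}_\theta=0$. It therefore applies to every Lagrangian

$$F(\varphi)R+Z_{ab}(\varphi)\nabla\varphi^a\cdot\nabla\varphi^b-2\Lambda ,$$

with any number of scalars. This class contains the revised Deser-Woodard model [20]. I do not claim the other results for that model.

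Non-local models which do give the MOND force lie outside (3). The model of [11] uses a non-linear function of $(\nabla\psi)^2/a_0^2$. Those of [21,22] also contract the Ricci tensor with a timelike vector, which supplies the lensing. The results above show that no choice of $f$ can take the place of these ingredients in a static galaxy.

## IX. Conclusions

For any $C^2$ function $f$ and any $\Lambda\ge0$, a regular static spherical galaxy in the model (3) lenses like its baryons. Outside any radius where it resembles GR, its force exceeds the Newtonian one by at most a factor $4/3$, up to the explicit small terms in (28). Without symmetry, the same factor limits the depth of the potential in the branch $D>0$, which contains GR.

In the Newtonian limit, flat rotation curves exist in the ghost free branch, but their asymptotic velocity is a constant of the theory. Results 1 to 3 concern the full field equations, while those of Section VII hold at leading Newtonian order. Singular functions $f$, central horizons and general time-dependent fields are not covered.

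## References

[1] M. Milgrom, Astrophys. J. **270**, 365 (1983).

[2] J. Bekenstein and M. Milgrom, Astrophys. J. **286**, 7 (1984).

[3] S. Deser and R. P. Woodard, Phys. Rev. Lett. **99**, 111301 (2007).

[4] S. Nojiri and S. D. Odintsov, Phys. Lett. B **659**, 821 (2008).

[5] S. Nojiri, S. D. Odintsov, M. Sasaki and Y.-l. Zhang, Phys. Lett. B **696**, 278 (2011).

[6] I. Arraut, *Can a non-local model of gravity reproduce Dark Matter effects in agreement with MOND?*, KEK-TH-1673 (2013).

[7] L. Tan and R. P. Woodard, JCAP **05**, 037 (2018).

[8] T. S. Koivisto, Phys. Rev. D **78**, 123505 (2008).

[9] D. Borka et al., arXiv:2209.01696.

[10] F. Bouchè et al., arXiv:2205.03216.

[11] M. E. Soussa and R. P. Woodard, Class. Quantum Grav. **20**, 2737 (2003).

[12] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed. (Springer, 1983).

[13] T. Piffl et al., Astron. Astrophys. **562**, A91 (2014).

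[14] E. Belgacem, A. Finke, A. Frassino and M. Maggiore, JCAP **02**, 035 (2019).

[15] T. Chiba, Phys. Lett. B **575**, 1 (2003).

[16] J. D. Bekenstein and R. H. Sanders, Astrophys. J. **429**, 480 (1994).

[17] J.-P. Bruneton and G. Esposito-Farèse, Phys. Rev. D **76**, 124012 (2007).

[18] M. E. Soussa and R. P. Woodard, arXiv:astro-ph/0307358.

[19] J. T. S. S. Junior, F. S. N. Lobo, M. E. Rodrigues and M. V. de S. Silva, arXiv:2612.44954.

[20] S. Deser and R. P. Woodard, JCAP **06**, 034 (2019).

[21] C. Deffayet, G. Esposito-Farèse and R. P. Woodard, Phys. Rev. D **84**, 124054 (2011).

[22] C. Deffayet and R. P. Woodard, arXiv:2512.10513.
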